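\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{facts}[theorem]{Standard facts}
\newtheorem{wreath}[theorem]{Wreath products}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\uAut}{\underline{\Aut}}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\UU}{\mathbb U}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
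\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\perf}{\mathrm{perf}}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\begin{document}

\begin{center}
{\Large\bf The local structure of a wild stack}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A stack with finite inertia which is Deligne--Mumford or tame is, \'etale locally on its coarse space, the quotient of an affine scheme by a finite flat group scheme. We determine what remains of this for arbitrary finite stabilizers. In characteristic $p$, we prove that every stack with finite inertia is locally obtained from an affine scheme by two successive quotients by finite flat group schemes. In other words, every flat groupoid with finite stabilizer is locally equivalent to an extension of two finite group scheme actions. Smooth stacks of stable forms show that one quotient is not enough, and that no number of quotients is enough in mixed characteristic or for the Zariski topology.
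\end{abstract}

{\small\noindent
Keywords: wild stacks, groupoids, finite group schemes, torsors, Frobenius.\\
Mathematics Subject Classification: 14A20, 14D23, 14L15, 14L30.}

\tableofcontents

\section{Introduction}

{\bf Motivation.}
Let $R\rightrightarrows X$ be a flat, locally finitely presented groupoid with finite stabilizer, and let $\cX=[X/R]$. By the theorem of Keel and Mori \cite{KM97}, the stack $\cX$ has a coarse space $Y$. Most finer results on $\cX\to Y$ are proved by reduction to an action of a finite group scheme. Without such a reduction, even basic operations become delicate. For instance, Romagny, Rydh and Zalamansky \cite[\S 4.3]{RRZ18} observe that a group action is easily divided by a normal subgroup, whereas their quotient of a groupoid by a normal subgroupoid requires the subgroupoid to have complexity at most $1$ and a flat quotient map. This leads to the following question.

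\medskip
{\em Is a stack with finite inertia, locally on its coarse space, of the form $[U/G]$ with $G$ a finite locally free group scheme? If not, can it be assembled from such quotients?}
\medskip

\noindent{\bf Known results.}
The first question has a positive answer for Deligne--Mumford stacks \cite[Lem.~2.2.3]{AV02}, hence in characteristic $0$. It also has one for tame stacks, by Abramovich, Olsson and Vistoli \cite[Thm.~3.2]{AOV08}. Alper, Hall and Rydh \cite{AHR} describe stacks near linearly reductive stabilizers of any dimension. These theorems rest on the rigidity of the stabilizer and its torsors, which fails for general finite group schemes. In the general case, one knows that $\cX$ is locally the quotient of an affine scheme by $\GL_n$, see Iwanari \cite{Iw10}. Kobin \cite{Ko21} has begun a structure theory for wild Deligne--Mumford curves. Biswas and Borne \cite{BB17} express the existence of a global presentation $[U/G]$ over a field in terms of the Nori fundamental gerbe. Recent work such as Lau's \cite{La26} treats finite flat groupoids directly, with group scheme actions as a special case. To our knowledge, both questions were unanswered in general.

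\smallskip
\noindent{\bf Iterated quotients.}
We call $\cX$ an {\em $m$-step quotient} if there is a tower $\cX_m\to\dots\to\cX_0=\cX$ of torsors under finite locally free group schemes in which $\cX_m$ is an algebraic space (Definition~\ref{def:step}). The one-step quotients are the stacks $[U/G]$.

\smallskip
\noindent{\bf Main new results.}
In characteristic $p$, two steps always suffice. There is no hypothesis on the stabilizers, on the singularities, on the complexity, or on the flatness of $\cX\to Y$. We write $\UU_m\subset\GL_m$ for the group of unipotent upper triangular matrices, and $F$ for Frobenius.

\medskip
{\bf Theorem~\ref{thm:main}.}
{\em Let $\cX$ be an algebraic stack with finite inertia, locally of finite type over a locally noetherian $\FF_p$-scheme, with coarse space $Y$. Let $x$ be a geometric point and $\Gamma$ its abstract group of automorphisms. There are an \'etale neighbourhood $\Spec A\to Y$ of the image of $x$ and a tower
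\[
U\longrightarrow\cX_1\longrightarrow\cX\times_Y\Spec A
\]
such that:
\begin{enumerate}
\item the second map is a torsor under a finite locally free $A$-group scheme $G$, which is an extension of $\Gamma$ by a closed subgroup of some $\UU_{m,A}$ with infinitesimal fibre at $x$;
\item the first map is a torsor under a Frobenius kernel $N=\ker(F^r:\GL_n\to\GL_n)$;
\item $U$ is a finite $A$-scheme.
\end{enumerate}}

Thus $\cX$ is locally $[[U/N]/G]$. For groupoids, this is a d\'evissage of the kind sought in \cite{RRZ18}. Locally and up to Morita equivalence, there is a normal subgroupoid given by an action of $N$, whose quotient groupoid exists and is given by an action of $G$ (Corollary~\ref{cor:groupoid}).

The first question, on the other hand, has a negative answer, and the counter-examples are classical. Let $\cS_{n,d}$ be the quotient by $\GL_n$ of the space of stable forms of degree $d$ in $n\ge2$ variables. This stack is smooth over $\ZZ$ and has finite diagonal. Put $g=x_1\cdots x_n(x_1+\dots+x_n)$, viewed in characteristic $p$.

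\medskip
{\bf Theorem~\ref{thm:counter}.}
{\em
\begin{enumerate}
\item The stack $\cS_{n,(n+1)p}\otimes\FF_p$ is not a one-step quotient over any flat neighbourhood of $g^p$ in its coarse space.
\item No \'etale morphism from a one-step quotient to $\cS_{n,(n+1)p^2}\otimes\FF_p$ has $g^{p^2}$ in its image.
\item If $(n,p)\neq(2,2)$, the $\ZZ$-stack $\cS_{n,(n+1)p}$ is not an $m$-step quotient, for any $m$, over any flat neighbourhood of $g^p$ in its coarse space.
\item If $q\ge4$ is a power of $p$, no open substack of $\cS_{2,q(q+1)}\otimes\FF_p$ containing $(x_1^qx_2-x_1x_2^q)^q$ is an $m$-step quotient, for any $m$.
\end{enumerate}}

So in Theorem~\ref{thm:main} the number of steps cannot be lowered, mixed characteristic cannot be allowed, and the \'etale topology cannot be replaced by the Zariski topology. The smallest example in (1) is the three-dimensional stack of stable binary sextics in characteristic $2$.

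The source of difficulty is that an automorphism of order $p$ may specialize to the identity. Such an automorphism is invisible, near the limit point, to every torsor under a finite group scheme defined over a field. We show that nothing else prevents a local presentation by such a group (Theorem~\ref{thm:one}). In general, we detect these automorphisms with unipotent vector bundles, and we reduce the structure group of such bundles to a finite flat group scheme that varies over $Y$. What remains of the inertia is infinitesimal and is removed by Frobenius.

\smallskip
\noindent{\bf Directions of further work.}
We do not have an intrinsic characterization of the local one-step quotients when the group is allowed to vary. Proposition~\ref{prop:obstruction} gives a necessary condition and Theorem~\ref{thm:one} gives sufficient ones. In mixed characteristic, it remains to be decided which stacks are locally iterated quotients.

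\smallskip
\noindent{\bf Organization of the article.}
Section~\ref{sec:torsors} constructs the torsors that we need. Section~\ref{sec:iterated} introduces iterated quotients, two obstructions, and the stacks of stable forms. Section~\ref{sec:main} contains the proofs of the main theorems.

\section{Torsors on finite stacks}\label{sec:torsors}

This section prepares the proof of Theorem~\ref{thm:main}. Its three results are Propositions~\ref{prop:unipotent}, \ref{prop:reduction} and~\ref{prop:frobenius}.

Geometric points take values in algebraically closed fields. For an object $\xi$ of a stack, $\uAut(\xi)$ is its stabilizer and $\Aut(\xi)$ is the abstract group of sections of the stabilizer. A finite stabilizer at a geometric point $\xi$ is thus infinitesimal if and only if $\Aut(\xi)=1$. Vector bundles have constant rank, and $\Fr(\cE)$ is the torsor of frames of $\cE$.

\subsection{Finite stacks}

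\begin{definition}
Let $A$ be a noetherian ring. An algebraic $A$-stack $\cX$ is {\em $A$-finite} if there is a finite locally free surjection $X\to\cX$ from a finite $A$-scheme. We then write $R=X\times_\cX X$, and $\Sigma\to X$ for the stabilizer of the groupoid $R\rightrightarrows X$.
\end{definition}

\begin{facts}\label{facts}
Let $\cX$ be $A$-finite.
\begin{enumerate}
\item A stack which is finite and representable over $\cX$ is $A$-finite.
\item The cohomology of a vector bundle on $\cX$ is computed by the \v Cech complex of $X\to\cX$, whose terms are finite $A$-modules. Hence each $H^i$ is a finite $A$-module and commutes with flat base change.
\item The coarse space $Y=\Spec H^0(\cX,\cO)$ is finite over $A$, and the maps $X\to Y$ and $R\to X\times_YX$ are finite and surjective. If $\Sigma$ is trivial, then $\cX=Y$. See \cite[Exp.~V, Thm.~4.1]{SGA3}.
\end{enumerate}
We also use the following form of the Keel--Mori theorem; see \cite{KM97} and the proof of \cite[Thm.~6.12]{Ry13}.
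\begin{enumerate}\setcounter{enumi}{3}
\item A stack with finite inertia, locally of finite type over a locally noetherian scheme, has a locally noetherian coarse space whose formation commutes with flat base change. Each point of this space has an \'etale neighbourhood $\Spec A$ over which the stack is $A$-finite.
\end{enumerate}
\end{facts}

\begin{lemma}\label{lem:connected}
Let $A$ be a strictly henselian noetherian local ring, and $A\to k$ a local homomorphism to an algebraically closed field of characteristic $p$. A connected $A$-finite stack $\cX$ has, up to isomorphism, a unique point $x$ over $A\to k$. Put $\Gamma=\Aut(x)$. There is a $\Gamma$-torsor $\cX^0\to\cX$ such that:
\begin{enumerate}
\item $\Aut(x)$ acts simply transitively on its fibre at $x$;
\item $\cX^0=[X/R^0]$, where $X$ and $R^0$ are local schemes, finite over $A$;
\item $\Aut(\xi)$ is a $p$-group for every geometric point $\xi$ of $\cX^0$.
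\end{enumerate}
\end{lemma}

\begin{proof}
The connected components of a finite $A$-scheme $Z$ are local and are indexed by $Z(k)$. A component of a presentation $X\to\cX$ has open and closed image, so we may assume that $X$ is local. Then $X(k)=\{x\}$, which gives the first claim. Moreover $R(k)=\Gamma$ and $(R\times_XR)(k)=\Gamma\times\Gamma$. Hence the map $R\to\Gamma$ that labels the components respects composition. It defines a $\Gamma$-torsor $\cX^0\to\cX$ which is trivialized over $X$ and satisfies (1). The resulting map $X\to\cX^0$ is finite locally free, and it is surjective by (1). Its groupoid is the kernel $R^0$ of $R\to\Gamma$, whence (2).

Let $\Sigma^0$ be the stabilizer of $R^0$. For a prime $\ell\ne p$, let $Z\subset\Sigma^0$ be the closed subscheme defined by $h^\ell=1$. The fibre $Z_x$ has one point. Its tangent space is the kernel of multiplication by $\ell$ on $\Lie(\Sigma^0_x)$, which is zero. Write $\cO_Z=\cO_X\oplus J$ by means of the unit section. We have shown that $J\otimes k=0$, so $J=0$ by Nakayama's lemma. Thus no geometric point of $\cX^0$ has an automorphism of order $\ell$.
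\end{proof}

\begin{wreath}\label{wreath}
Let $\Gamma$ be a finite group and $H$ an affine $\FF_p$-group scheme of finite type. Consider a $\Gamma$-torsor $\cX^0\to\cX$ of $\FF_p$-stacks and an $H$-torsor $Q\to\cX^0$. Locally for the fppf topology on $\cX$, this tower is isomorphic to the trivial tower $H\times\Gamma\to\Gamma$, whose automorphism group is $H\wr\Gamma=H^\Gamma\rtimes\Gamma$. Its trivializations therefore form an $(H\wr\Gamma)$-torsor
\[
W(Q)\longrightarrow\cX,\qquad W(Q)/H^\Gamma=\cX^0.
\]
This is the usual Galois closure of a tower with \'etale first stage; compare \cite{ABETZ19}. It is compatible with homomorphisms $H\to H'$. Evaluation at $(1,1)\in H\times\Gamma$ gives an $\cX$-morphism $W(Q)\to Q$, so the stabilizers of $W(Q)$ embed in those of $Q$.
\end{wreath}

\subsection{Unipotent bundles}

A vector bundle is {\em unipotent} if it is an iterated extension of copies of $\cO$. Equivalently, its structure group reduces to $\UU_m$.

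\begin{lemma}\label{lem:quotient}
Let $\cX$ be $A$-finite and let $A\to A'$ be a flat map of noetherian rings. Every unipotent bundle $\cV$ on $\cX_{A'}$ is a quotient of $\cU_{A'}$ for some unipotent bundle $\cU$ on $\cX$.
\end{lemma}

\begin{proof}
We use induction on the rank. Write $0\to\cO\to\cV\to\cV'\to0$ with $\cV'$ unipotent, and choose a surjection $\cU'_{A'}\to\cV'$ with $\cU'$ unipotent on $\cX$. The pullback $\widetilde\cV$ of the extension surjects onto $\cV$. By \ref{facts}(2), its class can be written
\[
\sum_{i=1}^s\eta_i\otimes a_i\ \in\ H^1(\cX,\cU'^\vee)\otimes_AA'.
\]
After adding the term $0\otimes1$, we may assume that $a_1=1$. Let $\cU$ be the extension of $\cU'$ by $\cO^s$ with class $(\eta_1,\dots,\eta_s)$. Then $\widetilde\cV$ is the pushout of $\cU_{A'}$ along the surjection $(a_i):\cO^s\to\cO$, so it is a quotient of $\cU_{A'}$.
\end{proof}

\begin{prop}\label{prop:unipotent}
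Let $A$ be a noetherian $\FF_p$-algebra and $\cX$ an $A$-finite stack. Assume that $\Aut(\xi)$ is a $p$-group for each geometric point $\xi$. Then there is a unipotent bundle $\cU$ on $\cX$ such that $\Aut(\xi)$ acts faithfully on $\cU_\xi$ for each $\xi$.
\end{prop}

\begin{proof}
We first treat a single point $\xi$. Let $A'$ be the strict henselization of $A$ at the image of $\xi$, and put $\Delta=\Aut(\xi)$. Apply Lemma~\ref{lem:connected} to the connected component of $\cX_{A'}$ containing $\xi$, and take the trivial torsor on the other components. We obtain a $\Delta$-torsor on $\cX_{A'}$ such that $\Aut(\xi)$ acts freely on its fibre at $\xi$. Let $\cV$ be the bundle associated with this torsor and the regular representation $\FF_p[\Delta]$. It is unipotent because $\Delta$ is a $p$-group, and $\Aut(\xi)$ acts faithfully on $\cV_\xi$. By Lemma~\ref{lem:quotient}, it acts faithfully on $\cU_\xi$ for some unipotent bundle $\cU$ on $\cX$.

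For any unipotent bundle $\cU$, let $K_\cU\subset\Sigma$ be the kernel of the action on $\cU|_X$. It is closed, and $K_{\cU\oplus\cU'}=K_\cU\cap K_{\cU'}$. Since $\Sigma$ is noetherian, we can choose $\cU$ so that the underlying set of $K_\cU$ is minimal. By the first paragraph, every geometric point of $K_\cU$ then lies on the unit section.
\end{proof}

\subsection{Reduction to a finite group scheme}

On a proper variety over a field of characteristic $p$, unipotent bundles come from finite group schemes, by a theorem of Nori \cite[Ch.~IV]{No82}. We need a version over a ring. It uses the device of killing coherent cohomology classes by monic additive polynomials, as in \cite{HL07} and \cite{Bh12}.

\begin{prop}\label{prop:reduction}
Let $A$ be a noetherian $\FF_p$-algebra, $\cX$ an $A$-finite stack and $\Gamma$ a finite group. Every $(\UU_m\wr\Gamma)$-torsor on $\cX$ has a reduction to a closed subgroup $G\subset(\UU_m\wr\Gamma)_A$ which is finite locally free over $A$.
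\end{prop}

\begin{proof}
Let $M$ be a finite $A$-module with an additive operator $F$, and let $c\in M$. The submodule generated by the elements $F^ic$ is finitely generated, so there is a relation $F^dc=\sum_{i<d}a_iF^ic$. We express this by saying that the monic additive polynomial $z^{p^d}-\sum a_iz^{p^i}$ kills $c$. Such a polynomial defines a finite locally free surjective endomorphism of $\GG_{a,A}$.

We prove the statement for $L=H\wr\Gamma$, where $H$ is any $\FF_p$-group having a central series with quotients $\GG_a$. We use induction on $\dim H$, the case $H=1$ being clear. Choose the first term $\GG_a\subset H$ of the series. Then $V=\GG_a^\Gamma$ is normal in $L$, with quotient $L'=(H/\GG_a)\wr\Gamma$. The group $L$ acts on $V$ through $\Gamma$, by permuting coordinates. From now on all groups are taken over $A$. An additive polynomial, applied to each coordinate, is an $L$-equivariant endomorphism of $V$.

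Let $T$ be an $L$-torsor. By induction, $T/V$ reduces to a finite locally free subgroup $G'\subset L'$. So $T$ reduces to a torsor $\widetilde T$ under the preimage $\widetilde G$ of $G'$, which is an extension
\[
1\longrightarrow V\longrightarrow\widetilde G\longrightarrow G'\longrightarrow1.
\]
Since $G'$ is affine, the $V$-torsor $\widetilde G\to G'$ has a section. Thus $\widetilde G=V\times G'$, with a group law $(v,\alpha)(v',\alpha')=(v+\alpha v'+c(\alpha,\alpha'),\alpha\alpha')$ for a Hochschild $2$-cocycle $c$. The cochain groups $\mathrm{Mor}_A(G'^i,V)$ are finite $A$-modules, and the differential is $A$-linear and commutes with $F$. Hence there are a monic additive polynomial $f$ and a morphism $b:G'\to V$ such that
\[
f(c(\alpha,\alpha'))=\alpha b(\alpha')-b(\alpha\alpha')+b(\alpha).
\]
It follows that
\[
u:\widetilde G\longrightarrow V\rtimes G',\qquad(v,\alpha)\longmapsto(f(v)+b(\alpha),\alpha)
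\]
is a homomorphism. It is finite locally free and surjective.

Through $u$, the group $\widetilde G$ acts on $V=(V\rtimes G')/G'$ by affine transformations. The associated bundle $\widetilde T/u^{-1}(G')$ is a torsor under the vector bundle $\cV$ obtained by twisting $V$ with the $\Gamma$-torsor $T/H^\Gamma$. Additive polynomials act on $\cV$, and $H^1(\cX,\cV)$ is a finite $A$-module. So the class of this torsor is killed by a monic additive polynomial $f'$. Put $u'=(f'\rtimes\mathrm{id})\circ u$ and $G=u'^{-1}(G')$. This is a closed subgroup of $L$, finite locally free over $G'$ and hence over $A$. The bundle $\widetilde T/G$ is the pushout of $\widetilde T/u^{-1}(G')$ along $f'$, so it has a section. This section is a reduction of $\widetilde T$ to $G$.
\end{proof}

\subsection{Descent after Frobenius}

The next proof follows that of \cite[Thm.~4.2.3]{RRZ18}. There, $R\to X\times_YX$ is assumed to be an effective epimorphism and $X\to Y$ is assumed to be flat. After perfection, both assumptions can be replaced by a theorem of Bhatt and Scholze \cite[Thm.~4.1]{BS17}: functions and vector bundles on quasi-compact quasi-separated perfect schemes satisfy descent for the v-topology. In particular, they descend along the perfection of a finite surjection of affine schemes.

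\begin{prop}\label{prop:frobenius}
Let $A$ be a noetherian local $\FF_p$-algebra and $\cE$ a vector bundle on an $A$-finite stack $\cX$. If $\Aut(\xi)$ acts trivially on $\cE_\xi$ for each geometric point $\xi$, then $F^{r*}\cE$ is trivial for all large $r$.
\end{prop}

\begin{proof}
The scheme $X$ and the coarse space $Y$ are semilocal. Thus $\cE$ is given by a cocycle $\phi:R\to\GL_n$, and $F^{r*}\cE$ is given by $F^r\circ\phi$. Two geometric points of $R$ with the same image in $X\times_YX$ differ by an automorphism, so $\phi$ takes the same value at both. Perfection commutes with fibre products, and perfect schemes are reduced. Hence the two pullbacks of $\phi$ to $(R\times_{X\times_YX}R)_\perf$ agree, and $\phi$ descends to a map
\[
\psi:(X\times_YX)_\perf\longrightarrow\GL_n.
\]
The cocycle condition for $\psi$ can be checked on geometric points, where it follows from that for $\phi$. So $\psi$ defines a vector bundle on $Y_\perf$, and this bundle is trivial. We obtain $b\in\GL_n(X_\perf)$ such that $\phi(\alpha)=b(x')b(x)^{-1}$ for the universal arrow $\alpha:x\to x'$ over $R_\perf$.

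The perfection of a ring is its direct limit under Frobenius. Therefore $b$ and this identity are defined at the $r$-th stage for large $r$. At that stage $\phi$ has become $F^r\circ\phi$, which is thus a coboundary.
\end{proof}

\section{Iterated quotients}\label{sec:iterated}

We now define iterated quotients (\S\ref{ss:steps}), find constraints on their stabilizers (\S\ref{ss:obstructions}), and describe the stacks to which these constraints will be applied (\S\ref{ss:examples}).

\subsection{Steps}\label{ss:steps}

\begin{definition}\label{def:step}
A morphism of algebraic stacks $\cX'\to\cX$ is a {\em step} if it is a torsor under $G\times_T\cX$, for some morphism from $\cX$ to an algebraic space $T$ and some finite locally free $T$-group $G$. The stack $\cX$ is an {\em $m$-step quotient} if there is a sequence of steps $\cX_m\to\dots\to\cX_0=\cX$ in which $\cX_m$ is an algebraic space.
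\end{definition}

Let $\cX'\to\cX$ be a step with group $G$, let $Z$ be a scheme, and let $\xi'\in\cX'(Z)$ have image $\xi$. There is an exact sequence
\begin{equation}\label{eq:exact}
1\longrightarrow\uAut(\xi')\longrightarrow\uAut(\xi)\longrightarrow G_Z.
\end{equation}
If $Z$ is integral and normal with algebraically closed function field, every finite surjection onto $Z$ has a section. In that case every $\xi\in\cX(Z)$ lifts to $\cX'$.

\subsection{Two obstructions}\label{ss:obstructions}

Let $O$ be a valuation ring with maximal ideal $\mathfrak m$ and residue field $k$, and let $0\ne t\in\mathfrak m$. For an $O$-group space $H$, the kernel of $H(O/t\mathfrak m)\to H(O/t)$ is identified with $\Lie(H_k)$. So an element $h\in H(O)$ which is trivial modulo $t$ has a {\em derivative} $\partial h\in\Lie(H_k)$. This is compatible with homomorphisms and with extensions of valuation rings. For $H=\GL_n$, the derivative of $1+t\nu$ is the reduction of $\nu$.

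\begin{lemma}\label{lem:valuation}
Assume that the fraction field $K$ of $O$ is algebraically closed and that $k$ has characteristic $p$. Let $G$ be a finite locally free $O$-group scheme.
\begin{enumerate}
\item The map $G(K)=G(O)\to G(k)$ is surjective, and its kernel is a $p$-group.
\item If $K$ has characteristic $0$, the Lie algebra $\Lie(G_k)$ is nilpotent.
\item If $K$ has characteristic $p$, then $[\partial h,\Ad(\gamma)\partial h]$ is $p$-nilpotent for every $\gamma\in G(k)$ and every $h\in G(O)$ which is trivial modulo $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $O$ is henselian, $G$ is a disjoint union of local schemes indexed by $G(k)$. Each is finite and flat, so it has a $K$-point, which extends over $O$. The kernel is $G^0(K)$, where $G^0$ is the identity component. Its order divides that of the infinitesimal group $G^0_k$, which is a power of $p$.

(2) Here $G^0_K$ is a constant $p$-group, hence nilpotent. So some iterated commutator map $(G^0)^c\to G^0$ is trivial over $K$, and by flatness it is trivial over $O$. Evaluate it on points $1+\epsilon_i\nu_i$ over $k[\epsilon_1,\dots,\epsilon_c]/(\epsilon_1^2,\dots,\epsilon_c^2)$. We find that the iterated bracket of any $\nu_1,\dots,\nu_c\in\Lie(G_k)$ vanishes.

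(3) Let $D$ be the $O$-algebra dual to the coalgebra $\cO(G)$. It is a free $O$-module. We have $G(O)\subset D^\times$, and $\Lie(G_k)$ is a restricted Lie subalgebra of $D\otimes k$. Lift $\gamma$ to $\tilde\gamma\in G(O)$ and write
\[
h=1+t\nu,\qquad h'=\tilde\gamma h\tilde\gamma^{-1}=1+t\nu'
\]
in $D$. Then $\nu$ and $\nu'$ reduce to $\partial h$ and $\Ad(\gamma)\partial h$. Both $h$ and $h'$ lie in the $p$-group $G^0(O)$. The augmentation ideal of its group algebra over $K$ is nilpotent. Thus $[h-1,h'-1]=t^2[\nu,\nu']$ is nilpotent in $D\otimes K$, and so $[\nu,\nu']$ is nilpotent in $D$.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $\cW$ be an algebraic stack.
\begin{enumerate}
\item Assume that $\cW$ is a one-step quotient. Let $O$ be a valuation ring of characteristic $p$ and $\xi\in\cW(O)$. If $h\in\Aut(\xi)$ is trivial modulo $t$ and $\gamma\in\Aut(\xi_k)$, then $[\partial h,\Ad(\gamma)\partial h]$ is $p$-nilpotent.
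\item Assume that $\cW$ is an $m$-step quotient and is flat over $\ZZ$. Then the stabilizer of each geometric point of characteristic $p$ has a solvable Lie algebra.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may extend $O$ so that its fraction field is algebraically closed. By \eqref{eq:exact}, there is then a monomorphism from $\uAut(\xi)$ to a finite locally free group scheme. Apply Lemma~\ref{lem:valuation}(3).

(2) Let $\cW'\to\cW$ be the first step, with group $G$, and let $w'$ be a geometric point of characteristic $p$ with image $w$. By flatness, a point of a smooth atlas above $w$ is a specialization of a point of characteristic $0$. Lemma~\ref{lem:valuation}(2) shows that $\Lie(G_w)$ is nilpotent. The stack $\cW'$ is again flat over $\ZZ$, so $\Lie\uAut(w')$ is solvable by induction on $m$. We conclude by \eqref{eq:exact}.
\end{proof}

\subsection{Examples}\label{ss:examples}

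Let $n\ge2$ and $d\ge1$. The Newton polytope of a form of degree $d$ in $n$ variables lies in the hyperplane of $\mathbb R^n$ where the coordinates sum to $d$. A form over an algebraically closed field is {\em stable} if, in every system of linear coordinates, this polytope is a neighbourhood of $(d/n,\dots,d/n)$ in the hyperplane. Equivalently, in all coordinates and for all weights $w_1\ge\dots\ge w_n$ with sum zero and $w_1>0$, some monomial of the form has positive weight. This is the numerical criterion of \cite[Ch.~2]{MFK94}. Powers of a stable form are stable. A binary form is stable if and only if all its roots have multiplicity less than $d/2$.

The following is classical. We recall the proof because we work over $\ZZ$.

\begin{prop}
The stable forms are the points of an open subscheme $V^s$ of the affine space of forms over $\ZZ$. The stack $\cS_{n,d}=[V^s/\GL_n]$ is smooth over $\ZZ$ and has finite diagonal.
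\end{prop}

\begin{proof}
For weights as above, the monomials of weight $\le0$ span a subspace preserved by a Borel subgroup. The union of its $\GL_n$-translates is closed because the flag variety is proper. There are finitely many such subspaces, so stability is open.

The diagonal is affine, so it suffices to check that it is proper. Let $O$ be a discrete valuation ring with uniformizer $\pi$ and fraction field $K$. Suppose that $f$ and $\gamma f$ lie in $V^s(O)$, with $\gamma\in\GL_n(K)$. By the Cartan decomposition, we may assume that $\gamma$ multiplies each $x_i$ by some $\pi^{w_i}$. The linear form $w$ is then $\ge0$ on the Newton polytope of the reduction of $f$, and $\le0$ on that of the reduction of $\gamma f$. So it vanishes on a neighbourhood of $(d/n,\dots,d/n)$ in the hyperplane, and $w=0$.
\end{proof}

\begin{exam}\label{ex:g}
The form $g=x_1\cdots x_n(x_1+\dots+x_n)$ is stable over every field. Indeed, fix coordinates and weights as above. The top weight of a product is the sum of the top weights of its factors. Any $n$ of the $n+1$ linear factors of $g$ are independent. Hence, for $j<n$, at most $j$ of them involve only the last $j$ coordinates. The top weight of $g$ is therefore at least $(w_n+\dots+w_1)+w_1>0$.
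\end{exam}

\begin{exam}\label{ex:arc}
Let $f$ be a stable form over a field $k$ of characteristic $p$. The stabilizer of $f^p$ contains the first Frobenius kernel of $\GL_n$, so its Lie algebra is $\mathfrak{gl}_n$. For an elementary matrix $E_{ij}$ with $i\ne j$, the element $h=1+tE_{ij}$ of $\GL_n(k[[t]])$ has order $p$. The form
\[
N_h(f)=\prod_{a=0}^{p-1}h^af
\]
reduces to $f^p$ modulo $t$. It is thus a stable form over $k[[t]]$. It has the automorphism $h$, with $\partial h=E_{ij}$.
\end{exam}

\section{Main theorems}\label{sec:main}

In \S\S\ref{ss:two}--\ref{ss:groupoids}, $\cX$ is an algebraic stack with finite inertia, locally of finite type over a locally noetherian $\FF_p$-scheme, and $Y$ is its coarse space.

\subsection{Two steps suffice}\label{ss:two}

\begin{theorem}\label{thm:main}
Let $x$ be a geometric point of $\cX$ and $\Gamma=\Aut(x)$. There are an \'etale neighbourhood $\Spec A\to Y$ of the image of $x$ and a tower
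\[
U\longrightarrow\cX_1\longrightarrow\cX\times_Y\Spec A
\]
such that:
\begin{enumerate}
\item the second map is a torsor under a finite locally free $A$-group scheme $G$, which is an extension of $\Gamma$ by a closed subgroup of some $\UU_{m,A}$ with infinitesimal fibre at $x$;
\item the first map is a torsor under a Frobenius kernel $N=\ker(F^r:\GL_n\to\GL_n)$;
\item $U$ is a finite $A$-scheme.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1.} Reduction to the strictly henselian case.
By \ref{facts}(4), we may assume that $Y$ is affine and that $\cX$ is $\cO(Y)$-finite. The group $G$, its embedding and the two torsors are given by finitely many finite locally free modules and maps between them. By \ref{facts}(1) and (3), condition (3) says that the stabilizer of $U$ is trivial, which is the vanishing of a finite module. So a solution over the strict henselization of $Y$ at $x$ spreads out to an \'etale neighbourhood. We may therefore assume that $Y=\Spec A$ with $A$ strictly henselian, and that $x\in\cX(k)$ lies over the closed point. Then $\cX$ is connected and $A$-finite.

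\smallskip
\noindent{\bf Step 2.} Construction of $\cX_1$.
Let $\cX^0\to\cX$ be the $\Gamma$-torsor of Lemma~\ref{lem:connected}. By part (3) of that lemma, Proposition~\ref{prop:unipotent} applies to $\cX^0$. It provides a $\UU_m$-torsor $Q\to\cX^0$ whose geometric points have no non-trivial automorphisms. The same holds for the $(\UU_m\wr\Gamma)$-torsor $W(Q)\to\cX$ of \ref{wreath}. By Proposition~\ref{prop:reduction}, there is a reduction $\cX_1\subset W(Q)$ to a finite locally free subgroup $G$. All geometric stabilizers of $\cX_1$ are infinitesimal.

We now shrink $G$. Let $G^0$ be its identity component. Then $\cX_1/G^0\to\cX$ is a torsor under the constant group $G(k)$. A connected component of it is a torsor under a subgroup $\Gamma'\subset G(k)$. This component has a unique $k$-point up to isomorphism, so $\Aut(x)$ acts transitively on its fibre at $x$. That fibre maps equivariantly to the fibre of $\cX^0$, on which $\Aut(x)$ acts simply transitively. Hence $\Gamma'\to\Gamma$ is an isomorphism. Replace $G$ by the preimage of $\Gamma'$, and $\cX_1$ by the preimage of the component. Now $G$ is an extension of $\Gamma$ by $G^0\subset\UU_{m,A}^\Gamma\subset\UU_{m|\Gamma|,A}$. This proves (1).

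\smallskip
\noindent{\bf Step 3.} Construction of $U$.
Let $\rho:X_1\to\cX_1$ be the pullback of a presentation $X\to\cX$. It is finite locally free of constant degree $n$, and $X_1$ is a scheme. The stabilizers of $\cX_1$ act freely on the fibres of $\rho$, hence faithfully, as group schemes, on $\cE=\rho_*\cO_{X_1}$. In other words, $\Fr(\cE)$ has trivial stabilizers; this is the construction used in \cite{EHKV01} and \cite{Iw10}.

By Step 2 and Proposition~\ref{prop:frobenius}, the bundle $F^{r*}\cE$ is trivial for some $r$. The homomorphism $F^r:\GL_n\to\GL_n$ is faithfully flat with kernel $N$, so
\[
\Fr(\cE)/N=\Fr(F^{r*}\cE)
\]
has a section over $\cX_1$. Its preimage $U\subset\Fr(\cE)$ is an $N$-torsor over $\cX_1$. It is $A$-finite and has trivial stabilizers, so it is a finite $A$-scheme.
\end{proof}

\subsection{When one step suffices}

We call a vector bundle {\em faithful} if its torsor of frames has trivial stabilizers. Let $e:\cX\to I_\cX$ be the unit section of the inertia stack.

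\begin{theorem}\label{thm:one}
Let $x$ be a geometric point of $\cX$.
\begin{enumerate}
\item Over some \'etale neighbourhood of $x$ in $Y$, the stack $\cX$ is the quotient of an affine scheme by a finite $\FF_p$-group scheme if and only if $e(|\cX|)$ is a neighbourhood of $e(x)$ in $|I_\cX|$.
\item If $\cX$ has a faithful vector bundle which is an iterated extension of line bundles, then $\cX$ is a one-step quotient \'etale locally on $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\cX$ is $[U/G]$ over a neighbourhood, with $G$ finite over $\FF_p$. The stabilizer $\Sigma\subset G\times U$ meets $G^0\times U$ in an open subset, which as a set is the unit section. The map $\Sigma\to I_\cX$ is open, so the condition in (1) is necessary.

For the other assertions, we may assume as in Step 1 above that $Y=\Spec A$ is strictly henselian. Let $\cX^0=[X/R^0]$ be as in Lemma~\ref{lem:connected}.

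Assume the condition in (1). The stabilizer of $R^0$ is a local scheme whose closed point maps to $e(x)$. All its points map to generizations of $e(x)$, hence into $e(|\cX|)$. So $\cX^0$ has infinitesimal geometric stabilizers. Step 3 above, applied to $\cX^0$, gives an $N$-torsor $U\to\cX^0$ with $U$ a scheme. Then $W(U)\to\cX$ is a torsor under the finite $\FF_p$-group scheme $N\wr\Gamma$, and $W(U)$ is affine by \ref{facts}(3).

Let $\cE$ be a bundle of rank $n$ as in (2). A $p$-group acts trivially on a line in characteristic $p$. By Proposition~\ref{prop:frobenius}, applied on $\cX^0$ to each line bundle of the filtration, $F^{r*}\cE|_{\cX^0}$ is unipotent for large $r$. Put $L=\GL_n\wr\Gamma$. The $L$-torsor $T=W(\Fr(\cE|_{\cX^0}))$ has trivial stabilizers. Its pushout along $F^r:L\to L$ reduces to $\UU_n\wr\Gamma$, and then to a finite locally free subgroup $G\subset L_A$ by Proposition~\ref{prop:reduction}. So $T$ reduces to $(F^r)^{-1}(G)$, which is also finite locally free.
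\end{proof}

\begin{corollary}
Assume that $\cX$ is integral, contains a dense open subscheme, and has a faithful vector bundle. There is a representable projective birational morphism $\cX'\to\cX$ such that $\cX'$ is a one-step quotient \'etale locally on its coarse space.
\end{corollary}

\begin{proof}
The bundle of complete flags has a section over a dense open subscheme. Take for $\cX'$ the closure of this section, and apply Theorem~\ref{thm:one}(2).
\end{proof}

\subsection{Interpretation in terms of groupoids}\label{ss:groupoids}

A {\em categorical quotient} of a groupoid by a subgroupoid $P$ is a morphism of groupoids which is initial among those whose kernel contains $P$ \cite[\S3.1]{RRZ18}.

\begin{corollary}\label{cor:groupoid}
\'Etale locally on $Y$, the stack $\cX$ is presented by a finite locally free affine groupoid $R\rightrightarrows U$ with a morphism of groupoids
\[
(R\rightrightarrows U)\longrightarrow(G\times U/N\rightrightarrows U/N).
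\]
The kernel of this morphism is the action groupoid $P=N\times U$, and the morphism is a categorical quotient of $R$ by $P$.
\end{corollary}

\begin{proof}
We use Theorem~\ref{thm:main} and assume that $Y=\Spec A$; products are over $A$. Put $R=U\times_\cX U$ and $P=U\times_{\cX_1}U=N\times U$. The coarse space of $\cX_1$ is $Z=U/N$. As $G$ is flat, the coarse space of $G^i\times\cX_1$ is $G^i\times Z$, so $G$ acts on $Z$. The composite
\[
R\longrightarrow\cX_1\times_\cX\cX_1=G\times\cX_1\longrightarrow G\times Z
\]
is a morphism of groupoids with kernel $P$. The first arrow is a torsor under $N\times N$, which acts by composition with arrows of $P$ on both sides. Hence a morphism of groupoids $R\to R'$ that kills $P$ factors uniquely through a morphism of spaces $G\times Z\to R'$.

This factorization respects composition because $R\times_UR\to G\times G\times Z$ is an epimorphism of algebraic spaces. Indeed, it is an fppf covering of $G\times G\times\cX_1$ followed by the map to the coarse space.
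\end{proof}

\subsection{Counter-examples}

Let $g$ be the form of Example~\ref{ex:g}, viewed over an algebraically closed field $k$ of characteristic $p$. A {\em flat neighbourhood} of a point is a flat morphism whose image contains it.

\begin{theorem}\label{thm:counter}
Let $n\ge2$.
\begin{enumerate}
\item The stack $\cS_{n,(n+1)p}\otimes\FF_p$ is not a one-step quotient over any flat neighbourhood of $g^p$ in its coarse space.
\item No \'etale morphism from a one-step quotient to $\cS_{n,(n+1)p^2}\otimes\FF_p$ has $g^{p^2}$ in its image.
\item If $(n,p)\neq(2,2)$, the $\ZZ$-stack $\cS_{n,(n+1)p}$ is not an $m$-step quotient, for any $m$, over any flat neighbourhood of $g^p$ in its coarse space.
\item If $q\ge4$ is a power of $p$, no open substack of $\cS_{2,q(q+1)}\otimes\FF_p$ containing $(x_1^qx_2-x_1x_2^q)^q$ is an $m$-step quotient, for any $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
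In each part, $\cX$ denotes the stack in question and $Y$ its coarse space.

\smallskip
\noindent(1) Put $h=1+tE_{12}$ and consider $N_h(g)\in\cX(k[[t]])$, as in Example~\ref{ex:arc}. The permutation $\gamma$ exchanging $x_1$ and $x_2$ is an automorphism of the closed fibre $g^p$. The matrix
\[
[\partial h,\Ad(\gamma)\partial h]=[E_{12},E_{21}]=E_{11}-E_{22}
\]
is not nilpotent. Let $Y'\to Y$ be a flat neighbourhood of $g^p$. Generizations lift along flat maps, so $\Spec k[[t]]\to Y$ lifts to $Y'$ over some valuation ring dominating $k[[t]]$. The projection $\cX\times_YY'\to\cX$ preserves stabilizers. By Proposition~\ref{prop:obstruction}(1), $\cX\times_YY'$ is not a one-step quotient.

\smallskip
\noindent(2) Let $\cW\to\cX$ be \'etale and let $w\in\cW(k)$ lie over $g^{p^2}$. For every algebraically closed field $\kappa$, \'etaleness gives an equivalence of groupoids
\[
\cW(\kappa[[t]])\simeq\cX(\kappa[[t]])\times_{\cX(\kappa)}\cW(\kappa).
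\]
Thus an object over $\kappa[[t]]$ lifts along with its closed fibre, and so does each of its automorphisms that is trivial modulo $t$. We use this twice.

First put $\gamma=1+sE_{21}$ and $f=N_\gamma(g)$, over $k[[s]]$. The form $f^p$ reduces to $g^{p^2}$. It lifts, with its automorphism $\gamma$, to an object $w'$ of $\cW$. Next let $\kappa$ be an algebraic closure of $k((s))$, and put $h=1+tE_{12}$. The form $N_h(f)$ over $\kappa[[t]]$ reduces to $f^p$. It lifts, with its automorphism $h$, to an object of $\cW$ with closed fibre $w'_\kappa$. For these lifts, the image of $[\partial h,\Ad(\gamma)\partial h]$ in $\mathfrak{gl}_n$ is
\[
[E_{12},\,E_{12}-s(E_{11}-E_{22})-s^2E_{21}]=2sE_{12}-s^2(E_{11}-E_{22}).
\]
This matrix has the non-zero eigenvalue $s^2$. By Proposition~\ref{prop:obstruction}(1), $\cW$ is not a one-step quotient.

\smallskip
\noindent(3) For a flat neighbourhood $Y'\to Y$, the stack $\cX\times_YY'$ is flat over $\ZZ$. By Example~\ref{ex:arc}, it has a stabilizer with Lie algebra $\mathfrak{gl}_n$. This is not solvable, since $\mathfrak{sl}_n$ is perfect for $(n,p)\ne(2,2)$. Apply Proposition~\ref{prop:obstruction}(2).

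\smallskip
\noindent(4) The form $\delta=x_1^qx_2-x_1x_2^q$ has $q+1$ simple roots, so it is stable. It is fixed by $\SL_2(\FF_q)$. Consider the finite group
\[
B=\left\{\begin{pmatrix}\zeta&at\\0&\zeta^{-1}\end{pmatrix}:\zeta\in\FF_q^\times,\ a\in\FF_q\right\}\subset\SL_2(k[t])
\]
and its normal subgroup $B_u$ defined by $\zeta=1$. The form $f=\prod_{b\in B_u}b\delta$ is fixed by $B$. It equals $\delta^q$ both at $t=0$ and at $t=1$. Given an open substack $\cW_0\subset\cX$ containing $\delta^q$, the form $f$ therefore maps an open subset of $\mathbb A^1_k$ containing $0$ and $1$ to $\cW_0$. Let $C$ be the normalization of this open subset in an algebraic closure $K$ of $k(t)$. Choose $c_0,c_1\in C(k)$ above $0$ and $1$.

Say that a stack $\cW$ has property $(*)$ if there are an object $\xi\in\cW(C)$ and injective homomorphisms
\[
\beta:B\to\Aut(\xi),\qquad\sigma:\SL_2(\FF_q)\to\Aut(\xi_{c_1})
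\]
such that $\beta(b)_{c_0}=1$ for $b\in B_u$ and $\beta(b)_{c_1}=\sigma(b|_{t=1})$ for $b\in B$. The stack $\cW_0$ has this property, and an algebraic space does not. It remains to show that $(*)$ passes from $\cW$ to $\cW'$ for every step $\cW'\to\cW$.

Let $G$ be the group of the step. Lift $\xi$ to $\cW'$, and let $\varphi:\uAut(\xi)\to G_C$ be the map in \eqref{eq:exact}. We must prove that $\varphi\sigma$ and $\varphi\beta$ are trivial. The local rings of $C$ are valuation rings with fraction field $K$. By Lemma~\ref{lem:valuation}(1), the group $\Delta=G(C)=G(K)$ surjects onto $G(c_i)$, and the kernel is a $p$-group $\Delta_i$.

We have $\varphi\beta(B_u)\subset\Delta_0$. Hence $\varphi\sigma$ sends the unipotent upper triangular matrices into the normal $p$-subgroup $\Delta_0\Delta_1/\Delta_1$ of $G(c_1)$. Their conjugates generate $\SL_2(\FF_q)$, so the image of $\varphi\sigma$ is a $p$-group. Since $q\ge4$, the group $\SL_2(\FF_q)$ is perfect, and $\varphi\sigma$ is trivial. It follows that $\varphi\beta(B)$ lies in the $p$-group $\Delta_1$, so $\varphi\beta$ kills the diagonal matrices. Their conjugates generate $B$, because some $\zeta\in\FF_q^\times$ has $\zeta^2\ne1$. Thus $\varphi\beta$ is trivial.
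\end{proof}

\end{document}
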